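\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\lM}{\mathsf{M}}
\newcommand{\lC}{\mathsf{C}}
\DeclareMathOperator{\tr}{tr}

\title{\bf\Large A characterization of graphs with a given number of positive eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duan, Huang, Huang, Stani\'c and Wang described the graphs with exactly two positive eigenvalues by a recursion on the nullity, starting from lists found by computer. We prove such a recursion for graphs with any number $k$ of positive eigenvalues, and show that the nullity from which it applies is $3^{k+o(k)}$. We also give a non-recursive characterization for every $k$. For $k=2$ we obtain an explicit classification whose proof uses no computer.
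\end{abstract}

\section{Introduction}

All graphs are finite and simple. Let $G$ be a graph with vertex set $V(G)$ and adjacency matrix $A(G)$. Its \emph{positive inertia index} $p(G)$ and its \emph{nullity} $\eta(G)$ count the positive and the zero eigenvalues of $A(G)$. We use $p$ and $\eta$ for symmetric matrices and quadratic forms as well. Let $\mathcal T^s_{n,k}$ be the set of graphs of order $n$ with $p(G)=k$ and $\eta(G)=s$.

Smith \cite{Smith} showed that $p(G)=1$ precisely when the non-isolated vertices of $G$ induce a complete multipartite graph. The case $k=2$ took much longer. Petrovi\'c \cite{Pet} and Oboudi \cite{Obo} determined $\mathcal T^0_{n,2}$, whose connected members form 48 infinite families and 601 further graphs. Duan, Huang and Huang \cite{DHH} introduced congruent vertices of types I, II and III, and used them to describe $\mathcal T^1_{n,2}$ with 802 exceptional graphs. Duan, Huang, Huang, Stani\'c and Wang \cite{DHHSW} completed the case. They proved that, with 175 exceptions of nullity two, every connected graph of $\mathcal T^s_{n,2}$ with $s\ge2$ arises from a graph of $\mathcal T^{s-1}_{n-1,2}$ by adding a congruent vertex. The exceptional graphs were found by computer.

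This theorem does not say which graphs the recursion produces, and we know of no counterpart for any $k\ge3$. For negative eigenvalues the situation is different: by a theorem of Torga\v sev \cite{Tor}, only finitely many graphs without duplicate vertices have a given number of them (see \cite{EKPS} for recent related work). Complete graphs show that this fails for positive eigenvalues. In this paper we extend the theorem of \cite{DHHSW} to every $k$, and we solve its recursion for $k=2$.

Two distinct vertices are \emph{duplicates} (congruent vertices of type I) if they have the same neighbourhood, and \emph{twins} if they have the same closed neighbourhood. An induced quadrangle is \emph{balanced} if it has two opposite edges $xy$ and $x'y'$ such that every vertex of $G$ has as many neighbours in $\{x,y\}$ as in $\{x',y'\}$. We call its vertices \emph{congruent of type} III$^*$. This is a mild extension of type III, and Example~\ref{ex:three} shows that an extension is needed already for $k=3$. A graph is \emph{irreducible} if it has no congruent vertex of type I or III$^*$. Let $s_k$ and $m_k$ be the suprema of the nullity and of the number of twin classes, taken over all irreducible graphs with $p(G)=k$.

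\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every $k\ge1$.
\begin{enumerate}[{\rm (a)}]
\item We have
\[
\frac{3^{k-1}+1}{2}-k\ \le\ s_k\ \le\ m_k\ \le\ 3^{\,k+C\sqrt k\log^2(2k)}.
\]
In particular, every irreducible graph with $k$ positive eigenvalues arises from a graph of order at most $3^{k+o(k)}$ by replacing vertices with cliques.
\item For $s>s_k$, a graph belongs to $\mathcal T^s_{n,k}$ if and only if it arises from a graph of $\mathcal T^{s-1}_{n-1,k}$ by adding a congruent vertex of type {\rm I} or {\rm III}$^*$.
\item There is a computable number $N_k$ such that a graph $G$ satisfies $p(G)\le k$ if and only if
\[
A(G)=B-\sum_i\xi_i\xi_i^{\top},
\]
where the $\xi_i$ are $\{0,\pm1\}$-vectors with pairwise disjoint supports, and $B$ is a symmetric $\{0,1\}$-matrix with at most $N_k$ distinct rows and $p(B)\le k$.
\end{enumerate}
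\end{thm}

Up to repeating and permuting indices, there are finitely many matrices $B$ in (c). Taking for $B$ the all-ones matrix gives Smith's complete multipartite graphs.

The explicit result for $k=2$ needs some definitions. Let $\omega$ be a word in the letters $\la$, $\lb$, $\lM_r$ $(r\ge2)$ and $\lC_r$ $(r\ge1)$. The graph $\Gamma(\omega)$ consists of two disjoint cliques $X$ and $Y$, its \emph{sides}, and some edges between them.
\begin{itemize}
\item A letter $\la$ contributes one vertex to $X$, and a letter $\lb$ one vertex to $Y$.
\item A letter $\lM_r$ or $\lC_r$ contributes $x_1,\dots,x_r\in X$ and $y_1,\dots,y_r\in Y$. In $\lM_r$ we have $x_i\sim y_j$ exactly when $i=j$, and in $\lC_r$ exactly when $i\ne j$.
\item If $x\in X$ and $y\in Y$ come from different letters, then $x\sim y$ exactly when the letter of $y$ precedes that of $x$.
\end{itemize}
If $\omega$ begins with some $\lC_r$, then $\Gamma^+(\omega)$ is $\Gamma(\omega)$ with one more vertex, whose neighbours are the vertices of $Y$ outside the first letter.

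Now replace each $\lM_r$ by $\la^{r-1}\lb\la$ and each $\lC_r$ by $\la\lb\la^{r-1}$. If the result begins with exactly $i\ge0$ letters $\lb$, delete them and append $\la^{i+1}$. This gives a word $\la^{c_1}\lb^{c_2}\cdots\la^{c_\ell}$ with $\ell$ odd and all $c_i\ge1$. We call $c=(c_1,\dots,c_\ell)$ the \emph{code} of $\omega$, and put
\[
T(x)=\begin{pmatrix}x&-1\\1&0\end{pmatrix},\qquad
\tr(c)=\tr\big(T(c_1)\cdots T(c_\ell)\big),\qquad
\tau(c)=(-1)^{(\ell-1)/2}\tr(c).
\]
The code is \emph{admissible} if at least one of the following holds:
\begin{enumerate}[(A1)]
\item $\ell\le3$, or $c$ matches a pattern of Table~\ref{tab:patterns} up to rotation and reflection;
\item $c_1+\dots+c_\ell\le15$ and $-1\le\tau(c)\le2$.
\end{enumerate}

\begin{table}[ht]
\centering\small
\caption{The patterns of (A1). Each $*$ is an arbitrary positive integer.}\label{tab:patterns}
\medskip
\begin{tabular}{cl}
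\toprule
$\ell$ & Patterns\\
\midrule
5 & $(*,1,1,*,*)$, $(*,1,2,1,*)$, $(*,2,1,2,*)$,\\
  & $(*,1,2,2,1)$, $(*,1,3,1,2)$, $(*,3,1,2,2)$\\
7 & $(*,1,1,*,1,1,*)$, $(*,1,1,*,1,2,1)$, $(*,1,1,*,2,1,2)$, $(*,2,1,1,1,1,2)$\\
9 & $(*,1,1,*,1,1,*,1,1)$\\
\bottomrule
\end{tabular}
\end{table}

\begin{thm}\label{thm:two}
A graph has at most two positive eigenvalues if and only if it arises from $\Gamma(\omega)$ or $\Gamma^+(\omega)$, for a word $\omega$ with an admissible code, by duplicating vertices and adding isolated vertices.
\end{thm}

Removing Smith's graphs and the edgeless graphs leaves those with exactly two positive eigenvalues. The classification also gives a sharp local criterion.

\begin{cor}\label{cor:14}
A graph has at most two positive eigenvalues if and only if the same is true of all its induced subgraphs of order at most $14$. The number $14$ cannot be lowered.
\end{cor}

Section~\ref{sec:prel} collects the linear algebra that we need. Theorem~\ref{thm:two} and Corollary~\ref{cor:14} are proved in Section~\ref{sec:two}, and Theorem~\ref{thm:main} in Section~\ref{sec:k}. Section~\ref{sec:concl} sums up and compares the results with the list in \cite{DHHSW}. None of the earlier classifications is used in the proofs.

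\section{Preliminaries}\label{sec:prel}

We use eigenvalue interlacing, Weyl's inequalities, Sylvester's law of inertia and Schur complements without further comment. The open and closed neighbourhoods of $v$ are $N(v)$ and $N[v]$.

The \emph{space of $G$} is $\mathbb R^{V(G)}/\ker A(G)$, with the nondegenerate bilinear form induced by $A(G)$. We write this form as $z\cdot z'$, and put $z^2=z\cdot z$. A vertex is identified with the image of its coordinate vector. Thus $u\cdot v=1$ if $u\sim v$, and $u\cdot v=0$ otherwise. A vector is zero if and only if it is orthogonal to all vertices. A vector $z$ is \emph{isotropic} if $z^2=0$, and a subspace is \emph{nonnegative} if $z^2\ge0$ throughout it.

\begin{lem}\label{lem:basic}
Let $G$ be a graph with $p(G)\le k$.
\begin{enumerate}[{\rm (i)}]
\item Every nonnegative subspace has dimension at most $k$, and the Gram matrix of any list of vectors has at most $k$ positive eigenvalues.
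\item If a vertex $u$ is a linear combination of the other vertices, then $p(G-u)=p(G)$ and $\eta(G-u)=\eta(G)-1$.
\item Let $S$ be a set of vectors whose pairwise differences are isotropic. If, for every vertex $w$, the product $g\cdot w$ takes at most three values as $g$ runs over $S$, then $|S|\le3^k$.
\end{enumerate}
\end{lem}
\begin{proof}
(i): The space has a negative definite subspace of codimension $p(G)$.

(ii): The other vertices span the space. Hence their Gram matrix $A(G-u)$ has as many positive and as many negative eigenvalues as $A(G)$.

(iii): Fix $g_0\in S$. Since $2(g-g_0)\cdot(g'-g_0)=(g-g_0)^2+(g'-g_0)^2-(g-g')^2=0$, the form vanishes on the span $Z$ of the differences. So $\dim Z\le k$. By nondegeneracy, some $\dim Z$ vertices give a basis of the dual of $Z$. The products with these vertices distinguish the elements of $S$.
\end{proof}

In this language, the congruent vertices of \cite{DHH,DHHSW} are as follows. A vertex $u$ is of type I if $u=v$ as vectors for another vertex $v$. It is of type II if $u=v+w$ for non-adjacent vertices $v,w$, which then have no common neighbour. It is of type IV if $u=0$. A quadrangle with opposite edges $xy$ and $x'y'$ is balanced if $x+y=x'+y'$. Type III requires in addition that, on each of the other two edges, the closed neighbourhoods of the ends differ in only two vertices. Lemma~\ref{lem:basic}(ii) applies to all these types.

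Let $X$ and $Y$ be disjoint cliques of $G$. A \emph{crossing} between them consists of $x,x'\in X$ and $y,y'\in Y$ with $x\sim y$, $x'\sim y'$, $x\not\sim y'$ and $x'\not\sim y$. It is \emph{balanced} if $x+y=x'+y'$. The next lemma is of the same kind as the structure theorem for matrogenic graphs of F\"oldes and Hammer \cite{FH}.

\begin{lem}\label{lem:word}
If every crossing between $X$ and $Y$ is balanced, then $G[X\cup Y]=\Gamma(\omega)$, with sides $X$ and $Y$, for a word $\omega$ not containing $\lC_1$.
\end{lem}
\begin{proof}
In a balanced crossing, $x$ and $x'$ have the same neighbours in $Y\setminus\{y,y'\}$, and $y$ and $y'$ have the same neighbours in $X\setminus\{x,x'\}$. Hence two of the sets $N(x)\cap Y$, $x\in X$, are either nested, or have equal size and a symmetric difference of size two.

We use induction on $|X|$. If $X=\emptyset$, take a power of $\lb$. Otherwise let $X_1$ consist of the vertices of $X$ with fewest neighbours in $Y$. Let $Y_0$ be the intersection of their neighbourhoods in $Y$, and let $Y_1$ be the rest of the union. Then $Y_0\cup Y_1$ is completely joined to $X\setminus X_1$, and $X_1$ has no other neighbours in $Y$. So we may start with $\lb^{|Y_0|}$, continue with a word for $(X_1,Y_1)$, and finish by induction.

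If $Y_1=\emptyset$, the middle word is $\la^{|X_1|}$. Otherwise the sets $N(x)\cap Y_1$, $x\in X_1$, are not all equal. Then no two of them are equal, since the vertices $y,y'$ of a crossing are distinguished by only two vertices of $X$. Distinct $h$-sets that pairwise share $h-1$ elements either contain a common $(h-1)$-set or lie in a common $(h+1)$-set. Our sets have empty intersection and union $Y_1$. So they are all the singletons of $Y_1$, or all their complements, and the middle word is $\lM_r$ or $\lC_r$ with $r\ge2$.
\end{proof}

\section{Characterization of graphs with $p(G)\le2$}\label{sec:two}

We first show that only the graphs $\Gamma(\omega)$ and $\Gamma^+(\omega)$ need to be considered. Then we compute their inertia from the code.

\begin{lem}\label{lem:structure}
If $p(G)\le2$ and $G$ has no duplicates and no isolated vertices, then $G$ is isomorphic to some $\Gamma(\omega)$ or $\Gamma^+(\omega)$.
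\end{lem}
\begin{proof}
Any two vertices are linearly independent, because their rows in $A(G)$ are distinct nonzero $\{0,1\}$-vectors.

\smallskip
\noindent\textbf{Claim.} \emph{If two disjoint cliques $X$ and $Y$ together span the space of $G$, then every crossing between them is balanced.}

\smallskip
\noindent\emph{Proof of the claim.} The nonzero vectors $z_1=x-y'$ and $z_2=x'-y$ are orthogonal to the four vertices of the crossing, and $(x+y)^2=2$. So $z_1,z_2,x+y$ span a nonnegative subspace, and Lemma~\ref{lem:basic}(i) shows that $z_1$ and $z_2$ are proportional. Their products with vertices lie in $\{0,\pm1\}$, whence $z_1=\pm z_2$. If $z_1=-z_2$, then $x+x'=y+y'$, and every other vertex of $X\cup Y$ is adjacent to all four vertices. Then $z_1$ is orthogonal to $X\cup Y$, which is impossible. Thus $z_1=z_2$, as claimed.

\smallskip
\noindent\emph{Case 1: $G$ has no independent set of size three.} For odd $m\ge5$, the complement of the cycle $C_m$ has the positive eigenvalues $m-3$ and $2\cos(\pi/m)-1$, the latter twice. So the complement of $G$ has no induced odd cycle, and $V(G)$ splits into two cliques. The claim and Lemma~\ref{lem:word} give $G\cong\Gamma(\omega)$.

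\smallskip
\noindent\emph{Case 2: $G$ has an independent set $\{e,f,h\}$.} These vertices are linearly dependent by Lemma~\ref{lem:basic}(i). The three coefficients of a relation are nonzero and do not all have the same sign. So we may assume $h=\alpha e+\beta f$ with $\alpha,\beta>0$. Then $N(h)=N(e)\cup N(f)$. As there are no duplicates, neither of $N(e),N(f)$ contains the other. Hence $\alpha=\beta=1$ and $N(e)\cap N(f)=\emptyset$.

By Lemma~\ref{lem:basic}(i), every isotropic vector orthogonal to $e$ and $f$ lies in their span. If it is a vertex, its two coefficients lie in $\{0,1\}$. Therefore
\[
V(G)=\{e,f,h\}\cup N(e)\cup N(f).
\]
If $x,x'\in N(e)$ are non-adjacent, then likewise $x'-x=\alpha'e+\beta'f$. The product with $x$ gives $\alpha'=0$, so we may assume $x'=x+f$. Then $x$ has no neighbour in $N(f)$, while $x'$ is adjacent to all of $N(f)$. By symmetry, a non-edge in $N(f)$ would give a vertex of $N(f)$ with no neighbour in $N(e)$. These two situations exclude each other, so we may assume that $N(f)$ is a clique.

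Let $x_1=e,x_2,\dots,x_r$ be the vertices of $N[e]$ for which $y_i=x_i+f$ is a vertex. Here $y_1=h$ and $y_2,\dots,y_r\in N(e)$. No $x_i$ has a neighbour in $N(f)$, and each $y_i$ is adjacent to all of $N(f)$. In particular, $x_i\ne y_j$ for all $i,j$. Put
\[
X=N[e]\setminus\{y_2,\dots,y_r\},\qquad Y=N(f)\cup\{y_1,\dots,y_r\}.
\]
Every non-edge in $N(e)$ contains some $y_i$, so $X$ is a clique. We have $y_i\cdot y_j=x_i\cdot x_j$, and $y_i\cdot x=x_i\cdot x$ for $x\in X$. So $Y$ is a clique, and $y_i$ is adjacent to all of $X\setminus\{x_i\}$. The set $X\cup Y=V(G)\setminus\{f\}$ spans the space, because $f=y_1-x_1$. By the claim, Lemma~\ref{lem:word} applies to $X\setminus\{x_1,\dots,x_r\}$ and $N(f)$, and yields a word $\omega'$. Then $G\cong\Gamma^+(\lC_r\omega')$.
\end{proof}

For a code $c$, write $\Gamma[c]=\Gamma(\la^{c_1}\lb^{c_2}\cdots\la^{c_\ell-1})$. This graph has order $c_1+\dots+c_\ell-1$.

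\begin{lem}\label{lem:flat}
If $\omega$ has code $c$, then $p(\Gamma(\omega))=p(\Gamma[c])$, and the same holds for $\Gamma^+(\omega)$ when it is defined. If $\omega$ contains only $\la$ and $\lb$, then $\Gamma(\omega)\cong\Gamma[c]$.
\end{lem}
\begin{proof}
Taking products with all vertices shows that $x_i+y_i$ is independent of $i$ in a letter $\lM_r$, and that $y_i-x_i$ is independent of $i$ in a letter $\lC_r$. In the same way, the extra vertex of $\Gamma^+(\omega)$ equals the vector $y_1-x_1$ of the first letter. By Lemma~\ref{lem:basic}(ii) we may delete the extra vertex, and then $y_2,\dots,y_r$ in each letter. This turns $\lM_r$ into $\la^{r-1}\lb\la$ and $\lC_r$ into $\la\lb\la^{r-1}$. Finally, an initial $\lb$ and a final $\la$ both stand for a vertex adjacent to all others.
\end{proof}

For an integer sequence $c$ of any length $\ell\ge1$ and an integer $j$, define
\[
Q_{c,j}(u)=\sum_{i=1}^{\ell}c_iu_i^2-2\sum_{i=1}^{\ell}u_iu_{i+1},\qquad\text{where }u_{\ell+1}=(-1)^ju_1.
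\]
Let $\nu(c,j)$ be the number of nonpositive eigenvalues of this form. By changing signs of variables, the sign $(-1)^j$ can be moved to any of the terms $u_iu_{i+1}$. So the inertia does not change when $c$ is rotated or reflected.

\begin{lem}\label{lem:Q}
If $c$ is a code of length $\ell=2r+1$, then $p(\Gamma[c])=r+1-\nu(c,r)$ and $\eta(\Gamma[c])=\eta(Q_{c,r})$.
\end{lem}
\begin{proof}
Let $R$ be the incidence matrix of the $\ell$ runs of the word against the vertices, so that $RR^\top=\operatorname{diag}(c_1,\dots,c_{\ell-1},c_\ell-1)$. Then $A(\Gamma[c])=R^\top MR-I$. Here $M$ is symmetric, and for $i\le h$ its entry $M_{ih}$ is $0$ if $i$ is odd and $h$ is even, and is $1$ otherwise.

Let $\ell\ge3$. The columns $M_i$ and the unit vectors $e_i$ satisfy
\[
e_1=M_\ell-M_2,\qquad e_i=(-1)^i(M_{i+1}-M_{i-1})\quad(1<i<\ell),\qquad e_\ell=M_1+M_{\ell-1}-M_\ell.
\]
So $-M^{-1}$ is the adjacency matrix of a signed $\ell$-cycle with $r$ positive edges, plus an entry $1$ in position $(\ell,\ell)$. Hence $RR^\top-M^{-1}$ is the matrix of $Q_{c,r}$, up to signs of variables. The leading principal submatrix of $-M^{-1}$ of order $2r$ is a signed path, with $r$ positive and $r$ negative eigenvalues. Its Schur complement is $-1/M_{\ell\ell}=-1$, so $p(-M^{-1})=r$. Both conclusions also hold for $\ell=1$, where $M=(1)$.

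Taking the two Schur complements in
\[
\begin{pmatrix}-I&R^\top\\R&-M^{-1}\end{pmatrix}
\]
gives $p(\Gamma[c])+r=p(Q_{c,r})=2r+1-\nu(c,r)$, and the equality of the nullities.
\end{proof}

We simplify a pair $(c,j)$, where $c$ has positive entries and is read cyclically, by two \emph{moves} on consecutive entries.
\begin{enumerate}[(R1)]
\item Replace $x,1,y$ by $x-1,y-1$ and keep $j$. This is allowed if the length is $3$, or if the length is at least $4$ and $x,y\ge2$.
\item Replace $x,1,1,y$ by $x+y-1$ and decrease $j$ by one. This is allowed if the length is at least $4$.
\end{enumerate}
The first move is due to Conway and Coxeter \cite{CC}, and the second to Ovsienko \cite{Ovs}, who used both to solve equations in $\mathrm{SL}(2,\mathbb Z)$.

\begin{lem}\label{lem:moves}
Let $c$ be a code of length $2r+1$ and sum $\Sigma$. Suppose that $d$ moves lead from $(c,r)$ to $(c',j)$, where $c'$ has length $\ell'$ and sum $\Sigma'$. Then
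\begin{gather*}
p(\Gamma[c])=j+1-\nu(c',j),\qquad \eta(\Gamma[c])=\eta(Q_{c',j}),\qquad \tau(c)=(-1)^j\tr(c'),\\
d+\ell'=2j+1,\qquad \Sigma=3d+\Sigma'.
\end{gather*}
\end{lem}
\begin{proof}
All five identities hold for $d=0$, and the last two are clearly preserved by a move. The third is preserved because
\[
T(x)T(1)T(y)=T(x-1)T(y-1),\qquad T(x)T(1)T(1)T(y)=-T(x+y-1).
\]
For the first two, rotate the sequence so that the move starts at its first entry. In (R1), the old form is $(u_2-u_1-u_3)^2$ plus the new form. In (R2), after the same square is split off, $u_3$ occurs only in the term $-2u_3(u_1+u_4)$. We can therefore split off a nondegenerate plane with one positive and one negative eigenvalue. What remains is the restriction to $u_4=-u_1$, which is the new form up to signs of variables. So (R1) preserves $\nu$, (R2) decreases it by one, and both preserve the nullity.
\end{proof}

From now on we apply moves until none is possible. The resulting \emph{terminal} pair $(c',j)$ is of one of three kinds. Put $\varepsilon=(-1)^j$.
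\begin{enumerate}[(T1)]
\item $c'=(x)$ with $x\ge1$. The form is $(x-2\varepsilon)u_1^2$, and $\tr(c')=x$.
\item $c'=(x,y)$ with $x,y\ge0$. The form is $xu_1^2+yu_2^2-2(1+\varepsilon)u_1u_2$, and $\tr(c')=xy-2$.
\item $\ell'\ge3$ and all $c_i'\ge2$. The form is $\sum(c'_i-2)u_i^2+\sum(u_i-u_{i+1})^2$. It is positive definite, unless $\varepsilon=1$ and all $c'_i=2$, when $\nu=1$. Moreover $\tr(c')\ge2$, with equality exactly when all $c'_i=2$. Indeed, in the basis $(1,0)^\top,(1,1)^\top$ the matrix $T(x)$ becomes $\left(\begin{smallmatrix}x-1&x-2\\1&1\end{smallmatrix}\right)$.
\end{enumerate}
Thus $\nu(c',j)\le2$, with equality exactly when $c'=(0,0)$ and $j$ is odd. For odd $j$ the form is positive semidefinite. For even $j$ we have $\nu(c',j)\ge1$ exactly when $\tr(c')\le2$. Since a move shortens the sequence by at most three, we also get, for later use,
\begin{equation}\label{eq:length}
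\ell\le\ell'+3d\le3(2j+1)\le6\,p(\Gamma[c])+9.
\end{equation}

\begin{lem}\label{lem:adm}
We have $p(\Gamma[c])\le2$ if and only if $c$ is admissible.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:moves}, $p(\Gamma[c])\le2$ holds exactly when the terminal pair satisfies one of the following:
\begin{enumerate}[(i)]
\item $j\le1$;
\item $j=2$ and $c'=(x,0)$ up to rotation;
\item $j=2$ and $c'$ is $(1)$, $(2)$, a pair $(x,y)$ with $1\le xy\le4$, or $(2,\dots,2)$;
\item $j=3$ and $c'=(0,0)$.
\end{enumerate}
In (iii) we have $\Sigma=15-3\ell'+\Sigma'\le14$ and $-1\le\tau(c)\le2$. In (iv) we have $\Sigma=15$ and $\tau(c)=2$. So both imply (A2).

In (i) we have $d+\ell'\le3$. So $\ell\le3$, or $c$ reaches length two in one move, or it reaches length one in two moves. In (ii) we have $d=3$, and the sequence before the last move is $(*,1,1)$. Undoing (R1) in each gap and (R2) at each entry gives the following table, up to rotation and reflection.
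\begin{center}\small
\begin{tabular}{ll}
\toprule
Sequence & Patterns covering all its predecessors\\
\midrule
$(*,*)$ & $(*,1,*)$, $(*,1,1,*,*)$\\
$(*)$ & $(*,1,1,*)$\\
$(*,1,1,*)$ & $(*,1,2,1,*)$, $(*,2,1,2,*)$, $(*,1,1,*,1)$, $(*,1,1,*,1,1,*)$\\
$(*,1,1)$ & $(*,1,2,1)$, $(*,2,1,2)$, $(*,1,1,*,1,1)$\\
$(*,1,2,1)$ & $(*,1,2,2,1)$, $(*,1,3,1,2)$, $(*,1,1,*,1,2,1)$\\
$(*,2,1,2)$ & $(*,1,3,1,2)$, $(*,3,1,2,2)$, $(*,1,1,*,2,1,2)$, $(*,2,1,1,1,1,2)$\\
$(*,1,1,*,1,1)$ & $(*,1,1,*,1,2,1)$, $(*,1,1,*,2,1,2)$, $(*,1,1,*,1,1,*,1,1)$\\
\bottomrule
\end{tabular}
\end{center}
Hence (i) and (ii) imply (A1).

Conversely, assume (A1). If $\ell\le3$, then (i) holds. Otherwise, by interlacing, we may assume that all starred entries are large. Reading the table from right to left then gives moves that lead to (i) or (ii).

Finally, assume (A2). If $j\le1$ we have (i), and if $j=2$ then $\tr(c')\le2$ gives (ii) or (iii). Let $j\ge3$. In case (T3) we would have $15\ge\Sigma\ge2(d+\ell')=4j+2$. Then $j=3$ and $\tau(c)\le-2$, contrary to (A2). So $\ell'\le2$ and $d\ge5$. Now $\Sigma\le15$ forces $d=5$ and $\Sigma'=0$, which is (iv).
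\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Duplicates and isolated vertices do not affect $p$, by Lemma~\ref{lem:basic}(ii). The theorem now follows from Lemmas~\ref{lem:structure}, \ref{lem:flat} and~\ref{lem:adm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:14}]
Let $F$ be minimal, under taking induced subgraphs, with $p(F)\ge3$. Then $p(F)=3$ by interlacing, and $\eta(F)=0$ by Lemma~\ref{lem:basic}(ii). Suppose that $F$ has more than six vertices.

If $F$ had an independent triple, we could add three vertices whose products with it form a nonsingular matrix. If $F$ had an induced quadrangle, we could do the same with two vertices for the vectors $z_1,z_2$ in the proof of Lemma~\ref{lem:structure}. In both cases the space of the resulting six-vertex graph would have a nonnegative subspace of dimension three, contrary to minimality. Also $p(C_5)=3$, and the complement of a longer cycle contains an induced quadrangle. So $V(F)$ splits into two cliques with no crossing. By Lemmas~\ref{lem:word} and~\ref{lem:flat}, $F\cong\Gamma[c]$ for some code $c$.

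The terminal form is nonsingular and $\nu(c',j)=j-2$. By (T1)--(T3), this forces $j=2$ and a positive definite form. Suppose that an entry $c'_i\ge2$ can be lowered by one so that the form stays positive definite. We trace this change back through the moves; when undoing (R2), we lower one of $x,y$ that is at least two. This lowers an entry of $c$ that is at least two, and by Lemma~\ref{lem:moves} it gives a proper induced subgraph with $p=3$. So there is no such entry. Hence, up to rotation, $c'$ is $(3)$, $(1,5)$, $(2,3)$ or $(3,2,\dots,2)$. In each case $\Sigma=15-3\ell'+\Sigma'\le15$, so $F$ has at most 14 vertices.

For sharpness take $c=(3,1,3,1,7)$. Three moves (R1) give $(1,5)$, so $\Gamma[c]$ has order 14 and $p=3$. Deleting a vertex gives a code of length three, or one of $(2,1,3,1,7)$, $(3,1,2,1,7)$ and $(3,1,3,1,6)$. The last of these reduces to $(1,4)$, and the others satisfy (A1).
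\end{proof}

\section{Characterization of graphs with $p(G)\le k$}\label{sec:k}

Throughout this section $k\ge1$ and $p(G)\le k$. The main task is the upper bound in Theorem~\ref{thm:main}(a). Starting from one vertex of each twin class, we pass to a large clique, and pair many of its vertices with vertices outside it. We then show that the sums, or the differences, of many of these pairs satisfy the hypothesis of Lemma~\ref{lem:basic}(iii). Each step loses a factor that is subexponential in $k$.

The first lemma adapts two ideas from communication complexity. One is Lovett's construction of almost constant submatrices \cite{Lov}, in the random hyperplane form given by Rothvoss \cite{Rot}. The other is the rank-halving argument of Nisan and Wigderson \cite{NW}, with the positive inertia index in place of the rank. For a family $(x_i,y_i)_{i\in I}$ of pairs of vertices, with repetitions allowed, and for $J\subseteq I$, put
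\[
D(J)=\operatorname{span}\{x_i-x_j,\ y_i-y_j:\ i,j\in J\}.
\]

\begin{lem}\label{lem:hom}
There is a number $\rho=2^{-O(\sqrt k\log^2(2k))}\le1$, depending only on $k$, with the following property. For every such family there is $I'\subseteq I$ with $|I'|\ge\rho|I|$ such that the form is negative semidefinite on $D(J)$ whenever $J\subseteq I'$ and $|J|\le10$.
\end{lem}
\begin{proof}
We may assume $I\ne\emptyset$. Let $H$ be the Gram matrix of the $2|I|$ listed vertices, and let $|H|=(H^2)^{1/2}$. The matrix $H$ has entries $0$ and $1$, trace zero, and at most $k$ positive eigenvalues. By the Cauchy--Schwarz inequality,
\[
\tr|H|\le2\sqrt{k\tr H^2}\le4\sqrt k\,|I|.
\]
So there is $I_0\subseteq I$ with $|I_0|\ge|I|/2$ such that, for $i\in I_0$, the two diagonal entries of $|H|$ belonging to $i$ have sum at most $8\sqrt k$. By the spectral theorem, $H=UV^\top$ with $UU^\top=VV^\top=|H|$. Put
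\[
\gamma=20\sqrt k,\qquad \delta=\frac1{40k},\qquad L=\lceil2\gamma\ln(32/\delta)\rceil,\qquad \theta=\frac{4^{-L}}{64}.
\]
The \emph{profile} of $(i,j)$ is the quadruple $(x_i\cdot x_j,\ x_i\cdot y_j,\ y_i\cdot x_j,\ y_i\cdot y_j)$.

\smallskip
\noindent\textbf{Claim.} \emph{For every nonempty $S\subseteq I_0$ there are a profile $\pi$ and sets $S_1,S_2\subseteq S$, with $|S_1|\ge\theta|S|$ and $|S_2|\ge2\theta|S|$, such that for each $i\in S_1$ the profile of $(i,j)$ differs from $\pi$ for at most $2\delta|S_2|$ indices $j\in S_2$.}

\smallskip
\noindent\emph{Proof of the claim.} Let $\pi$ be a most frequent profile on $S\times S$. Let $h(i,j)$ count the positions where the profile of $(i,j)$ differs from $\pi$. Call $(i,j)$ good if $h(i,j)=0$, and bad otherwise. At least $|S|^2/16$ pairs are good.

The number $h(i,j)$ is a constant between $0$ and $4$ plus a signed sum of four entries of $H$. Concatenating rows of $U$ and of $V$, we can write it as the Euclidean inner product of a vector depending on $i$ and a vector depending on $j$, both of squared length at most $16\sqrt k+4\le\gamma$. After padding with new coordinates and scaling, we get unit vectors $u_i,v_j$ with $\langle u_i,v_j\rangle=-h(i,j)/\gamma$.

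A random half-space through the origin contains both $u_i$ and $v_j$ with probability $\frac14+\frac1{2\pi}\arcsin\langle u_i,v_j\rangle$. This is $\frac14$ for a good pair, and at most $\frac14(1-\frac1{2\gamma})$ for a bad one. Take $L$ independent half-spaces. Let $S_0$ consist of the $i\in S$ with $u_i$ in all of them, and $S_2$ of the $j\in S$ with $v_j$ in all of them. If $S_0\times S_2$ has $g$ good and $b$ bad pairs, then
\[
\mathbb E\,(g-b/\delta)\ge4^{-L}|S|^2\Big(\frac1{16}-\frac1{32}\Big)=2\theta|S|^2.
\]
So for some outcome $|S_0|,|S_2|\ge2\theta|S|$ and $b\le\delta|S_0||S_2|$. At least half of the indices in $S_0$ form a bad pair with at most $2\delta|S_2|$ indices of $S_2$. These form $S_1$, and the claim is proved.

\smallskip
Let $t$ satisfy $k<2^t\le2k$, and put $\rho=\theta^t/2$. This has the required size. Suppose that no set $I'$ exists. We show, for $0\le a\le t$, that every $S\subseteq I_0$ with $|S|\ge\theta^{t-a}|I_0|$ has a subset $J$ with $|J|\le10\cdot2^a$ such that $D(J)$ contains a positive definite subspace of dimension $2^a$.

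For $a=0$ this is our supposition. For $a\ge1$, apply the claim to $S$, and obtain $J_1\subseteq S_1$ by induction. Since $|J_1|\le10k$, at most $20k\delta|S_2|=|S_2|/2$ indices of $S_2$ form a bad pair with an index of $J_1$. Among the other indices of $S_2$, induction gives a set $J_2$. The profile is constant on $J_1\times J_2$, so $D(J_1)$ is orthogonal to $D(J_2)$. Hence $J=J_1\cup J_2$ works. The case $a=t$ contradicts Lemma~\ref{lem:basic}(i).
\end{proof}

\begin{lem}\label{lem:clique}
If $G$ is irreducible, then every set $S$ of vertices contains a clique of size at least $\rho|S|-2\cdot3^k$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:hom} to the pairs $(v,v)$, $v\in S$, to obtain $S'\subseteq S$. If $u,v,w\in S'$ induced only the edge $uv$, then $(u+v-2w)^2=2>0$, which is impossible. So $S'$ splits into independent sets, any two of which are completely joined.

In each part $P$ with $|P|\ge2$ fix a vertex $v_P$, and consider the vectors $v-v_P$ for $v\in P\setminus\{v_P\}$. They are orthogonal to all of $S'$, so their differences are isotropic. They are distinct: equality within one part would give duplicates, and equality between two parts would give a balanced quadrangle. By Lemma~\ref{lem:basic}(iii) there are at most $3^k$ of them. So these parts cover at most $2\cdot3^k$ vertices, and the rest of $S'$ is a clique.
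\end{proof}

For the next two lemmas put $t=\lceil3k/2\rceil$ and $q=4t^6+1$.

\begin{lem}\label{lem:cells}
Every clique $K$ can be partitioned into at most $3^k$ cells so that, for each cell $P$ and each vertex $y\notin K$, one of $P\cap N(y)$ and $P\setminus N(y)$ has fewer than $q$ elements.
\end{lem}
\begin{proof}
Start with the single cell $K$. Whenever a vertex outside $K$ divides a cell into two sets of size at least $q$, split that cell accordingly. Since $2^{t-1}\le2^{3k/2}<3^k$, it suffices to show that no cell results from $t$ successive splittings.

Suppose that $K=K_0\supset K_1\supset\dots\supset K_t$ arises in this way, using vertices $w_1,\dots,w_t$. Put $P_i=K_{i-1}\setminus K_i$. Let $z_i$ be the average of the vertices of $P_i$ minus the average of those of $K_t$. Then
\[
z_i\cdot z_j=-\frac{\delta_{ij}}{|P_i|}-\frac1{|K_t|},
\]
which has absolute value at most $2/q$. The matrix $E=(z_i\cdot w_j)$ has entries in $[-1,1]$. They are $0$ for $j<i$ and $\pm1$ for $j=i$. So $|\det E|=1$, and every singular value of $E$ is at most $t$.

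Consider the Gram matrix of the vectors $q^{1/4}z_i$ and $q^{-1/4}w_j$. Its off-diagonal blocks are $E$ and $E^\top$, and its diagonal blocks have norm at most $2t/\sqrt q<t^{-2}$. It has at most $k$ positive eigenvalues. By Weyl's inequalities, at most $k$ singular values of $E$ are at least $t^{-2}$. Hence
\[
1=|\det E|<t^k\,t^{-2(t-k)}=t^{3k-2t}\le1,
\]
a contradiction.
\end{proof}

\begin{lem}\label{lem:size}
If $G$ is irreducible and a clique $K$ contains no pair of twins of $G$, then $|K|\le21q\rho^{-1}3^k$.
\end{lem}
\begin{proof}
Take the cells of Lemma~\ref{lem:cells}. For each cell $P$ and each $y\notin K$, choose one of $P\cap N(y)$ and $P\setminus N(y)$ with fewer than $q$ elements, and call it $P_y$. Two vertices of $P$ that lie in no $P_y$ are twins. So, apart from at most $3^k$ exceptions, each $x\in K$ lies in $P_{y(x)}$ for some $y(x)\notin K$, where $P$ is the cell of $x$.

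Form an auxiliary graph on the non-exceptional vertices by joining $x$ to the other such vertices in $P_{y(x)}$. Its average degree is less than $2q-1$. So it has an independent set containing at least a fraction $1/(2q)$ of its vertices. In this set keep the vertices with the more frequent value $\alpha$ of $x\cdot y(x)$. We obtain pairs $(x_i,y_i)_{i\in I}$, with distinct $x_i\in K$ and with $y_i\notin K$, such that
\begin{equation}\label{eq:I}
|I|\ge\frac{|K|-3^k}{4q}.
\end{equation}
Here $x_i\cdot y_i=\alpha$, while $x_j\cdot y_i=1-\alpha$ whenever $x_i$ and $x_j$ are distinct vertices of one cell.

Take $I'$ from Lemma~\ref{lem:hom}, and discard the indices from every cell that has at most four indices in $I'$. The remaining set $I''$ satisfies $|I''|\ge\rho|I|-4\cdot3^k$. Put $\sigma=2\alpha-1$ and $g_i=x_i+\sigma y_i$.

\smallskip
\noindent\textbf{Claim 1.} \emph{For all $i,j\in I''$ we have $(g_i-g_j)^2=0$.}

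\smallskip
\noindent\emph{Proof of Claim 1.} If $i\ne j$ belong to one cell, then $(x_i-x_j)\cdot(y_i-y_j)=2\sigma$, and so $(g_i-g_j)^2=2-2\,y_i\cdot y_j$. This is not positive, by the choice of $I'$. Hence $y_i\sim y_j$ and $(g_i-g_j)^2=0$.

Now let $i$ and $j$ belong to different cells. In these two cells choose five-element sets $J,J'\subseteq I''$ with $i\in J$ and $j\in J'$. On $D(J\cup J')$ the function $\|z\|=\sqrt{-z^2}$ is a seminorm. Denote averages over $J$ by $\bar x,\bar y,\bar g$, and averages over $J'$ by $\bar x',\bar y',\bar g'$. By the first paragraph, $\|g_i-\bar g\|=\|g_j-\bar g'\|=0$. Each of $\bar x,\bar y,\bar x',\bar y'$ is the average of a clique of size five, and so has square $4/5$. Since $\bar x\cdot\bar x'\le1$ and $\bar y\cdot\bar y'\le1$, both $\|\bar x-\bar x'\|^2$ and $\|\bar y-\bar y'\|^2$ are at most $2/5$. The triangle inequality gives $\|g_i-g_j\|^2\le8/5$. But the square of an integer combination of vertices is an even integer. So it is zero.

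\smallskip
\noindent\textbf{Claim 2.} \emph{The vectors $g_i$ are distinct.}

\smallskip
\noindent\emph{Proof of Claim 2.} Suppose that $g_i=g_j$ with $i\ne j$. Then $y_i-y_j=-\sigma(x_i-x_j)$. Hence $(y_i-y_j)^2=-2$, so $y_i\sim y_j$. Also $(x_i-x_j)\cdot(y_i-y_j)=2\sigma$, which forces $x_i\cdot y_j=x_j\cdot y_i=1-\alpha$. So the four vertices induce a quadrangle. We have $x_i+y_i=x_j+y_j$ if $\alpha=1$, and $x_i+y_j=x_j+y_i$ if $\alpha=0$. In both cases the quadrangle is balanced, a contradiction.

\smallskip
For each vertex $w$, the product $g_i\cdot w$ takes at most three values. So Lemma~\ref{lem:basic}(iii) gives $|I''|\le3^k$. Hence $|I|\le5\rho^{-1}3^k$, and the result follows from \eqref{eq:I}.
\end{proof}

The next lemma shows that the base $3$ is optimal, even if congruent vertices of types II and IV are allowed as well.

\begin{lem}\label{lem:lower}
For $k\ge3$ there is a connected irreducible graph $G$ with $p(G)=k$ and $\eta(G)\ge(3^{k-1}+1)/2-k$ that has no congruent vertex of type {\rm II} or {\rm IV}.
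\end{lem}
\begin{proof}
Put $d=k-1$. Let $\Lambda$ be the set of the $(3^d-1)/2$ nonzero vectors in $\{0,\pm1\}^d$ whose first nonzero entry is $1$. Take a complete multipartite graph $K$ with parts $\{x_g,y_g\}$, $g\in\Lambda$. Add pairwise non-adjacent vertices $w_1,\dots,w_d$. Join $w_i$ to $x_g$ if $g_i=1$, and to $y_g$ if $g_i=-1$.

The vector $x_g-y_g$ is orthogonal to $K$, and its product with $w_i$ is $g_i$. So these vectors span a space $Z$ of dimension $d$, and $\eta(G)\ge|\Lambda|-d$, which is the stated bound. The space $Z$ and the sum of two adjacent vertices of $K$ span a nonnegative subspace of dimension $k$. By interlacing, $p(G)\le p(K)+d=k$. Thus $p(G)=k$.

The vertices $w_i$ have distinct neighbourhoods in $K$, and none of them is adjacent to both vertices of a part. So the only non-adjacent pairs whose difference is orthogonal to $K$ are the parts. Their differences are nonzero and distinct up to sign. In particular, there are no duplicates. In a balanced quadrangle the two non-adjacent pairs have the same difference up to sign. At most one of these pairs contains a vertex $w_i$, so one pair is a part. Then so is the other, which is impossible. Finally, any two non-adjacent vertices have a common neighbour. So $G$ is connected and has no vertex of type II or IV.
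\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Let $G$ be irreducible with $p(G)=k$, and let $S$ contain one vertex of each twin class. Lemmas~\ref{lem:clique} and~\ref{lem:size} give $|S|\le23q\rho^{-2}3^k$. Since $q=O(k^6)$, this is the upper bound on $m_k$. Subtracting the rows of two twins shows that every vector of $\ker A(G)$ is constant on twin classes. Hence $s_k\le m_k$. The lower bound is Lemma~\ref{lem:lower} for $k\ge3$. For $k\le2$ it equals $0$, and $k$ disjoint edges form an irreducible graph. This proves (a).

A graph of $\mathcal T^s_{n,k}$ with $s>s_k$ has a congruent vertex of type I or III$^*$. Both directions of (b) now follow from Lemma~\ref{lem:basic}(ii).
\end{proof}

\begin{exa}\label{ex:three}
With the original types I--IV, the recursion fails for $k=3$ at arbitrarily large nullity. Take a complete multipartite graph with $m\ge4$ parts $\{x_i,y_i,z_i\}$. Add a vertex joined to all $x_i$ and $z_i$, and another joined to all $y_i$ and $z_i$. As in Lemma~\ref{lem:lower}, we get $p=3$ and $\eta\ge2m-2$. There are no duplicates. Any two non-adjacent vertices have a common neighbour, and the closed neighbourhoods of any two adjacent vertices differ in at least three vertices. So no vertex is of type I, II, III or IV.
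\end{exa}

We turn to part (c). Below, \emph{bounded} means bounded by a computable function of $k$.

\begin{lem}\label{lem:partition}
If $G$ has no duplicates, then $V(G)$ can be partitioned into at most $10^k$ cliques so that every crossing between two of them is balanced.
\end{lem}
\begin{proof}
For a partition of $V(G)$, let $D$ be the span of the differences of vertices lying in a common part. Let $\mu\le k$ be the largest dimension of a nonnegative subspace of $D$. Start with one part. If a part contains distinct non-adjacent vertices $x,x'$, put $z=x-x'$. If all parts are cliques and there is an unbalanced crossing, put $z=x+y-x'-y'$. In both cases $z$ is a nonzero isotropic vector of $D$.

Choose a vertex $w$ with $z\cdot w\ne0$. Split each part into at most ten parts according to the values of $z\cdot v$ and $w\cdot v$ at its vertices $v$. The new space $D'\subseteq D$ is orthogonal to $z$ and $w$, so $z\notin D'$. Adjoining $z$ to a nonnegative subspace of $D'$ gives a larger one in $D$. So $\mu$ decreases, and the process stops after at most $k$ steps.
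\end{proof}

\begin{lem}\label{lem:clusters}
Suppose that $G$ has no duplicates. Then there are a colouring of $V(G)$ with a bounded number of colours, a symmetric function $b(u,v)\in\{0,1\}$ depending only on the colours of $u$ and $v$, and a symmetric relation of being \emph{partners}, such that:
\begin{enumerate}[{\rm (P1)}]
\item $b(u,u)=1$, and distinct vertices $u,v$ are partners exactly when $u\cdot v\ne b(u,v)$;
\item each vertex has at most one partner of each colour, and none of its own colour;
\item if $(u,v)$ and $(u',v')$ are pairs of partners with the same pair of colours, then $u-u'=\pm(v-v')$;
\item every component of the partner graph is complete.
\end{enumerate}
\end{lem}
\begin{proof}
Take the cliques of Lemma~\ref{lem:partition}. For each pair of them fix a word as in Lemma~\ref{lem:word}. Divide it into \emph{segments}: maximal runs of $\la$, maximal runs of $\lb$, and single letters $\lM_r$ and $\lC_r$. After the substitutions that define the code, any two consecutive segments together contain both $\la$ and $\lb$. So a word whose code has length $\ell$ has at most $2\ell+1$ segments. This is bounded, by Lemma~\ref{lem:flat} and \eqref{eq:length}.

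Colour each vertex by its clique and by the list of segments that contain it. Let the partners be the pairs $x_i,y_i$ in the letters $\lM_r$ and $\lC_r$. If $u,v$ lie on opposite sides of one letter, put $b(u,v)=0$ for $\lM_r$ and $b(u,v)=1$ for $\lC_r$. For all other $u\ne v$ put $b(u,v)=u\cdot v$, and put $b(u,u)=1$. Then (P1) and (P2) hold, and (P3) holds because crossings are balanced.

Let $(u,v,w)$ and $(u',v',w')$ be distinct induced paths of the partner graph with the same sequence of colours. By (P2) they differ in every position, and $u,w$ have different colours. By (P3), $u-u'=\pm(w-w')$. Since $u\sim u'$, we get $(u-u')\cdot(w-w')=\pm2$. As $u\cdot w=u'\cdot w'=b(u,w)$, this forces $u\cdot w'\ne b(u,w)$. So $u$ and $w'$ are partners. By (P2), there is no third path with this sequence of colours.

Every vertex of a non-complete component lies on an induced path with three vertices. So these components contain a bounded number of vertices in total. Give each of these vertices a new colour of its own, cancel their partnerships, and put $b(u,v)=u\cdot v$ for any two distinct such vertices. Then (P1)--(P4) all hold.
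\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
The condition is sufficient, because $\sum\xi_i\xi_i^\top$ is positive semidefinite. For necessity we may assume that $G$ has no duplicates, since a duplicate is restored by repeating an index in $B$ and in the $\xi_i$.

Apply Lemma~\ref{lem:clusters}. Call the components of the partner graph \emph{clusters}. The vertices of a cluster have distinct colours, and we call the set of these colours its \emph{kind}. There is a bounded number $m$ of kinds. Let $n_a$ be the number of clusters of kind $a$. Refine the colouring by recording the kind of each vertex's cluster. Each colour class now has exactly one vertex in every cluster of one kind, and no other vertices. By (P1),
\[
A(G)=B_0-\sum_PW_P,
\]
where $B_0=(b(u,v))$, the sum is over the clusters, and $W_P$ has entries $2b(u,v)-1$ on $P\times P$ and zeros elsewhere.

Let $P$ and $P'$ be distinct clusters of the same kind, and let $u'\in P'$ have the colour of $u\in P$. By (P3), $u-u'=\sigma_uz$ for signs $\sigma_u$ and a fixed vector $z$ with $z^2=-2$. For $u,v\in P$, (P1) gives
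\[
-2\sigma_u\sigma_v=(u-u')\cdot(v-v')=-2\big(2b(u,v)-1\big).
\]
Hence $W_P=\xi_P\xi_P^\top$ for a $\{0,\pm1\}$-vector $\xi_P$ with support $P$.

Let $S$ be a set of kinds that includes every $a$ with $n_a=1$. Let $A_S$ be $B_0$ minus the matrices $W_P$ of the clusters whose kind lies in $S$. The vectors that are constant on colour classes form an invariant subspace of $A_S$. On its orthogonal complement, the form of $A_S$ is minus a sum of squares, because $B_0$ and the matrices $W_P$ with $n_a=1$ vanish there. Using the averages of the colour classes as a basis, we get
\begin{equation}\label{eq:quot}
p(A_S)=p\Big(\beta-\sum_{a\in S}\frac{W_a}{n_a}\Big).
\end{equation}
Here $\beta$ and $W_a$ are the matrices $B_0$ and $W_P$, for $P$ of kind $a$, indexed by colours. There is a bounded number of possibilities for them.

Define integers $1=L_0<L_1<\dots<L_{m+1}$ as follows. Given $L_i$, consider the finitely many matrices $\beta-\sum_{a\in S}W_a/h_a$, with $S$ arbitrary and with integers $1\le h_a\le L_i$. Choose $L_{i+1}$ so that $\sum_a\|W_a\|/L_{i+1}$ is smaller than all their positive eigenvalues. These numbers do not depend on the $n_a$ and can be chosen bounded.

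One of the $m+1$ intervals $(L_i,L_{i+1}]$ contains no $n_a$. For this $i$, put $S=\{a:n_a\le L_i\}$ and $B=A_S$. Apply \eqref{eq:quot} to $S$ and to the set of all kinds. By the choice of $L_{i+1}$ and Weyl's inequalities, $p(B)\le p(G)\le k$. Every entry of $B$ is an entry of $A(G)$ or of $B_0$. The clusters with kind in $S$ contain a bounded number of vertices, and the row of any other vertex depends only on its colour. So $B$ has a bounded number of distinct rows. Finally, $A(G)=B-\sum\xi_P\xi_P^\top$, summed over the clusters whose kind is not in $S$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Theorem~\ref{thm:main} extends the recursive characterization of \cite{DHHSW} to every positive inertia index. Two operations suffice, connectivity plays no role, and the nullity from which the recursion applies satisfies $s_k^{1/k}\to3$. For $k=2$, Theorem~\ref{thm:two} replaces the recursion and the lists of \cite{Obo,DHH,DHHSW} by one construction and the conditions (A1) and (A2).

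We have not determined the subexponential factor in $s_k$. In particular, we do not know whether $s_k=O(3^k)$. Our value of $N_k$ is very large, and we have not listed the matrices $B$ for any $k\ge3$.

The following example shows how the exceptional graphs of \cite{DHHSW} appear in our description.

\begin{exa}
By Lemma~\ref{lem:moves}, a graph $\Gamma[c]$ has $p=\eta=2$ exactly when its terminal pair is $((0,0),3)$. Then $d=5$ and $\Sigma=15$. This explains why all 175 exceptional graphs of \cite{DHHSW} have 14 vertices. For codes of length seven, only (R1) is used. So these codes arise from $(1,1,1)$ by undoing (R1) four times. By \cite{CC}, they are the 42 sequences that count the triangles at the vertices of a triangulated heptagon. The reflection fixing the last entry does not change the graph, and it fixes two of these sequences. This leaves $(42+2)/2=22$ codes, in agreement with the $7+15$ graphs with six or seven twin classes found by computer in \cite{DHHSW}.
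\end{exa}

\begin{thebibliography}{99}\small

\bibitem{CC} J.H. Conway, H.S.M. Coxeter, Triangulated polygons and frieze patterns, Math. Gaz. 57 (1973) 87--94, 175--183.

\bibitem{DHH} F. Duan, Q. Huang, X. Huang, On graphs with exactly two positive eigenvalues, arXiv:1805.08031.

\bibitem{DHHSW} F. Duan, Q. Huang, X. Huang, Z. Stani\'c, J. Wang, A complete characterization of graphs with exactly two positive eigenvalues, arXiv:1805.09151.

\bibitem{EKPS} C. Elphick, H. Kumar, S. Pragada, T.J. Spier, Resolution of a problem of Mohar on non-positive inertia, arXiv:2609.06319.

\bibitem{FH} S. F\"oldes, P.L. Hammer, On a class of matroid-producing graphs, Colloq. Math. Soc. J\'anos Bolyai 18 (1978) 331--352.

\bibitem{Lov} S. Lovett, Communication is bounded by root of rank, J. ACM 63 (2016), Article 1.

\bibitem{NW} N. Nisan, A. Wigderson, On rank vs.\ communication complexity, Combinatorica 15 (1995) 557--565.

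\bibitem{Obo} M.R. Oboudi, Characterization of graphs with exactly two non-negative eigenvalues, Ars Math. Contemp. 12 (2017) 271--286.

\bibitem{Ovs} V. Ovsienko, Partitions of unity in $\mathrm{SL}(2,\mathbb Z)$, negative continued fractions, and dissections of polygons, arXiv:1710.02996.

\bibitem{Pet} M. Petrovi\'c, Graphs with a small number of nonnegative eigenvalues, Graphs Combin. 15 (1999) 221--232.

\bibitem{Rot} T. Rothvoss, A direct proof for Lovett's bound on the communication complexity of low rank matrices, arXiv:1409.6366.

\bibitem{Smith} J.H. Smith, Symmetry and multiple eigenvalues of graphs, Glasnik Mat. 12 (1977) 3--8.

\bibitem{Tor} A. Torga\v sev, On graphs with a fixed number of negative eigenvalues, Discrete Math. 57 (1985) 311--317.

\end{thebibliography}
\end{document}
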